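\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\bi}{Bi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bm}{\mathbf}
\newcommand{\sad}{\mathsf{s}}
\newcommand{\tad}{\mathsf{t}}
\newcommand{\cV}{\mathsf{c}_V}
\newcommand{\LQ}{\mathsf{L}_n^Q}
\newcommand{\LAi}{\mathsf{L}^{\mathrm{Ai}}}
\newcommand{\KAi}{K_{\mathrm{Ai}}}
\newcommand{\Kh}{\widehat K_n}
\newcommand{\sig}{\boldsymbol{\sigma}_3}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
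\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicative statistics and a linear differential system]
{Universality for multiplicative statistics of Hermitian random matrices from a linear differential system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghosal and Silva that multiplicative statistics at the
soft edge of a one-cut regular Hermitian matrix model converge to the Laplace transform of the
narrow wedge solution of the KPZ equation. The error we obtain is $\Boh(n^{-2/3})$, slightly
better than the stated one. We use no Riemann--Hilbert analysis and assume no asymptotics of
orthogonal polynomials. The Airy kernel is derived from a $2\times2$ linear differential system
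and two standard global estimates on the eigenvalues.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near a regular endpoint of the spectrum, the eigenvalues of a large Hermitian random matrix
forget the potential that defines the model and are described by the Airy$_2$ point process
\cite{TWAiry,DKMVZ}. The same process governs random growth. Amir, Corwin and Quastel
\cite{ACQ} computed the one-point law of the narrow wedge solution of the KPZ equation and
related it to an integro-differential Painlev\'e II equation. Borodin and Gorin \cite{BoGo}
then recognized its Laplace transform, at any finite time, as a multiplicative statistic of
the Airy$_2$ process.

Ghosal and Silva \cite{GS} proved that this statistic is the universal limit of a large family
of multiplicative statistics of eigenvalues, with error $\Boh(n^{-\nu})$ for every $\nu<2/3$.
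They absorb the statistic into the weight and apply the nonlinear steepest descent method to
the deformed orthogonal polynomials. This requires a new local parametrix depending on $n$, a
separate asymptotic analysis of that parametrix, and estimates for a double integral of the
deformed kernel.

The closest later work we know is by Claeys and Silva \cite{CS}. They showed that limits of
this type follow from dominated convergence of the \emph{undeformed} correlation kernel. Their
theorem gives no rate, and it takes the convergence of the kernel as a hypothesis. Estimates of
order $n^{-2/3}$ for the undeformed kernel have been obtained in several settings \cite{DG,KSSV},
and recently Liu, Mao and Zhang \cite{LMZ} found a full expansion on half-lines for the
potentials considered here. These results rest on the steepest descent method.

In this paper we prove the theorem of \cite{GS} without that method, for either weight. As in
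\cite{CS}, we only look at the undeformed kernel. We then prove the estimate that this kernel
must satisfy, using linear algebra of $2\times 2$ matrices, one contraction argument and
Gr\"onwall's inequality. The only asymptotic facts we import about the matrix model concern
the macroscopic scale.

\section{Statement of main results}

Let $\lambda_1,\dots,\lambda_n$ have joint density proportional to
\begin{equation}\label{eq:density}
\prod_{j<k}(\lambda_k-\lambda_j)^2\prod_{j=1}^n\ee^{-nV(\lambda_j)},
\end{equation}
and consider the multiplicative statistic
$$
\LQ(\sad):=\E\prod_{j=1}^n\frac{1}{1+\ee^{-\sad-n^{2/3}Q(\lambda_j)}},\qquad \sad\in\R .
$$
Our hypotheses are those of \cite{GS}.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}[(i)]
\item $V$ is a nonconstant real polynomial of even degree with positive leading coefficient.
Its equilibrium measure $\mu_V$ is one-cut regular (see Section~\ref{sec:global}), with support
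$[-a,0]$.
\item $Q$ is real analytic on $\R$, positive on $(-\infty,0)$ and negative on $(0,\infty)$, and
$\tad:=-Q'(0)>0$.
\end{enumerate}
\end{assumption}

As in \cite{GS}, uniformity in $\tad\in[\tad_0,1/\tad_0]$ refers to a family $Q=Q_\tad$ of such
functions for which $Q_\tad(x)+\tad x$ does not depend on $\tad$. Since $Q_\tad\geq Q_{\tad_0}$
on the negative axis, there are $C,c>0$ independent of $\tad$ with
\begin{equation}\label{eq:Q}
|Q(x)+\tad x|\leq Cx^2\ \text{ on }[-1,1],\qquad Q(x)\geq c|x|\ \text{ on }[-a-1,0].
\end{equation}
We use nothing about $Q$ beyond \eqref{eq:Q}.

The Airy$_2$ process $\{\mathfrak a_j\}$ is the determinantal point process with kernel
$$
\KAi(u,v):=\frac{\ai(u)\ai'(v)-\ai'(u)\ai(v)}{u-v},
$$
and the limiting statistic is
$$
\LAi(s,T):=\E\prod_{j=1}^\infty\frac{1}{1+\ee^{T^{1/3}(s+\mathfrak a_j)}}.
$$
The constant $\cV>0$ below depends only on $V$ and is defined in \eqref{eq:cV}. It is the same
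constant as in \cite{GS}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass}, for any $\sad_0>0$ and $\tad_0\in(0,1)$,
$$
\log\LQ(\sad)=\log\LAi\left(-\frac{\sad\cV}{\tad},\frac{\tad^3}{\cV^3}\right)+\Boh(n^{-2/3}),
\qquad n\to\infty,
$$
uniformly for $\sad\geq-\sad_0$ and $\tad_0\leq\tad\leq1/\tad_0$.
\end{theorem}

This contains \cite[Theorem~2.2]{GS}. It also shows that the error needs no logarithmic
correction, a point left open there.

Theorem~\ref{thm:main} will follow from an estimate on the correlation kernel of
\eqref{eq:density}. Let $p_k$ be the orthonormal polynomials for the weight $\ee^{-nV}$, and set
$$
\psi_k:=p_k\ee^{-nV/2},\qquad K_n(x,y):=\sum_{k=0}^{n-1}\psi_k(x)\psi_k(y).
$$
The eigenvalues form a determinantal process with kernel $K_n$ \cite{Deift}. We rescale it by
$$
x_u:=\frac{u}{\cV n^{2/3}},\qquad \Kh(u,v):=\frac{K_n(x_u,x_v)}{\cV n^{2/3}},
$$
and throughout the paper we write
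$$
\eps:=n^{-2/3},\qquad \ell:=(\log n)^2 .
$$

\begin{theorem}\label{thm:kernel}
Under Assumption~\ref{ass}--(i), for any $\theta>0$ there is $C>0$ such that, for large $n$,
\begin{equation}\label{eq:kernel}
|\Kh(u,v)-\KAi(u,v)|\leq C\eps\,\ee^{-\theta(u+v)},\qquad u,v\in[-\ell,\ell],
\end{equation}
and
\begin{equation}\label{eq:tail}
\int_\ell^\infty\Kh(u,u)\,\dd u\leq C\ee^{-\ell}.
\end{equation}
\end{theorem}

Estimates of this kind are known from the Riemann--Hilbert works cited above. What we offer is
the proof.

\section{About the approach: obstacles and scope}

\subsection{Obstacles to be overcome}\hfill

The main difficulty in \cite{GS} is that the poles of the deformed weight approach the edge.
In the Fredholm series for $\LQ$ the deformation is evaluated only on the real line, so these
poles play no role. The work is therefore in Theorem~\ref{thm:kernel}.

The kernel $K_n$ is built from a vector $\Psi$ that solves a system $\Psi'=n\bm D\Psi$ with
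polynomial coefficients. We face two obstacles in using it.

First, we do not know the asymptotics of $\bm D$. We do not need them. The kernel is unchanged
by a constant change of basis of determinant one. Near the edge, and to the required accuracy,
such a change brings the system to the Airy system, provided that $\bm D$ is bounded and
$\det\bm D$ is known. This determinant depends only on finitely many moments of the mean
eigenvalue density.

Second, a linear equation does not fix the size of its solution. For this we use the Cauchy
transform $\bm M$ of a rank one matrix made from $\Psi$. It solves $\bm M'=n[\bm D,\bm M]$, has
determinant $-1/4$, and is $\Boh(n)$ in the upper half disk for trivial reasons. That crude
bound forces the two solutions which decay along the rays $\arg z=0$ and $\arg z=2\pi/3$ to be
approximate eigenvectors of $\bm M$. This determines $\bm M$ up to sign, and its imaginary part
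gives the size of $\Psi$.

The exact identities in Section~\ref{sec:ops} are known. The differential system is classical
\cite{TWode,CI}, the formula for its determinant is the spectral curve of \cite{BEH}, and
$\bm M$ is, up to normalization, the projector of Berg\`ere and Eynard \cite{BE}; see also
\cite{EKR}. We include their short proofs. Bleher and Its \cite{BI} combined a turning point
analysis of this system with a Riemann--Hilbert problem to treat quartic potentials. Other
routes to the Airy process that avoid steepest descent start from asymptotics of recurrence
coefficients \cite{PS} or from local loop equations \cite{BH}. We have not seen the above use of
the bound on $\bm M$ elsewhere.

\subsection{Scope of the method}\hfill

We need $V$ to be a polynomial, as in \cite{GS}, but analyticity of $Q$ is irrelevant. The paper
\cite{GS} also finds the asymptotics of the deformed kernel and of the deformed norming
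constants. We do not revisit those two results.

\subsection{Organization of the paper}\hfill

Section~\ref{sec:model} treats a perturbed Airy system and does not involve random matrices.
Section~\ref{sec:global} states the global estimates that we quote. In Section~\ref{sec:ops} we
derive the differential system, and in Section~\ref{sec:reduction} we bring it to the form of
Section~\ref{sec:model}. The theorems are proved in Section~\ref{sec:proofs}.

We always take $n$ large. The constants $C,c>0$ and those implicit in $\Boh(\cdot)$ do not
depend on $n$, $\sad$ or $\tad$. We write $\br u:=1+|u|$ and $\sig:=\diag(1,-1)$, and $|\cdot|$
is the Euclidean or the operator norm. To a column vector $\bm y=(y_1,y_2)^{\mathrm T}$ we
associate the row vector $\bm y^\flat:=(y_2,-y_1)$. For invertible $\bm T$,
\begin{equation}\label{eq:flat}
\bm z^\flat\bm y=\det(\bm y,\bm z),\qquad (\bm T\bm y)^\flat=(\det\bm T)\,\bm y^\flat\bm T^{-1}.
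\end{equation}
If $\tr\bm A=0$ and $\bm y'=\bm A\bm y$, then $(\bm y^\flat)'=-\bm y^\flat\bm A$. Hence, if also
$\bm z'=\bm A\bm z$ and $\bm W'=[\bm A,\bm W]$, then
\begin{equation}\label{eq:conserved}
\bm y^\flat\bm z,\qquad \bm y^\flat\bm W\bm y\qquad\text{and}\qquad\det\bm W\qquad\text{are constant.}
\end{equation}

\section{A model differential system}\label{sec:model}

Set $R:=\ell^2$. In this section $\bm A(u)$ is a traceless polynomial matrix, depending on $n$,
such that
\begin{equation}\label{eq:model}
\bm A(u)=\begin{pmatrix}0&1\\u&0\end{pmatrix}+\bm E(u),\qquad
|\bm E(u)|\leq C\eps\br u^2\quad\text{for complex }|u|\leq R .
\end{equation}
All solutions of $\bm y'=\bm A\bm y$ are entire. When $\bm E=0$, two solutions are
$\bm a:=(\ai,\ai')^{\mathrm T}$ and $\bm b:=\pi(\bi,\bi')^{\mathrm T}$. With
$\xi(u):=\frac23\max(u,0)^{3/2}$, standard properties of the Airy functions
\cite[Chapter~11]{Olver} give, for real $u$,
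\begin{equation}\label{eq:airy}
|\bm a(u)|\leq C\br u\ee^{-\xi(u)},\qquad |\bm b(u)|\leq C\br u\ee^{\xi(u)},\qquad
\bm a\bm b^\flat-\bm b\bm a^\flat=\bm I .
\end{equation}
We also need the product of $\alpha:=\ai(0)$ and $\beta:=\ai'(0)$, which is
$\alpha\beta=-1/(2\pi\sqrt3)$.

The first step is the usual construction of a decaying solution.

\begin{lemma}\label{lem:decay}
The system $\bm y'=\bm A\bm y$ has a solution with
$|\bm y(u)-\bm a(u)|\leq C\eps\br u^6\ee^{-\xi(u)}$ for $u\in[-R,R]$.
\end{lemma}

\begin{proof}
On continuous vector functions on $[-R,R]$, consider the norm
$\|\bm y\|:=\sup|\bm y(u)|\br u^{-1}\ee^{\xi(u)}$ and the operator
$$
(\mathcal J\bm y)(u):=\bm a(u)\int_0^u\bm b^\flat\bm E\bm y\,\dd v
+\bm b(u)\int_u^R\bm a^\flat\bm E\bm y\,\dd v .
$$
By the identity in \eqref{eq:airy}, any solution of $\bm y=\bm a+\mathcal J\bm y$ solves
$\bm y'=\bm A\bm y$. The two integrands are at most $C\eps\|\bm y\|\br v^4$ and
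$C\eps\|\bm y\|\br v^4\ee^{-2\xi(v)}$, and
$\int_u^\infty\br v^4\ee^{-2\xi(v)}\dd v\leq C\br u^5\ee^{-2\xi(u)}$. Therefore
$$
|(\mathcal J\bm y)(u)|\leq C\eps\|\bm y\|\br u^6\ee^{-\xi(u)} .
$$
In particular $\|\mathcal J\|\leq C\eps R^5\leq\frac12$. So $\bm y=\bm a+\mathcal J\bm y$ has a
solution with $\|\bm y\|\leq2\|\bm a\|$, and the last display gives the estimate.
\end{proof}

The next result identifies a solution, including its size, from a polynomial bound.

\begin{prop}\label{prop:model}
Let $\Phi'=\bm A\Phi$ and $\bm W'=[\bm A,\bm W]$, with $\Phi$ real on $\R$. Suppose that
\begin{enumerate}[(i)]
\item $\tr\bm W=0$ and $\det\bm W=-1/4$;
\item $|\bm W(u)|\leq Cn^2$ for $|u|\leq R$, $\im u\geq0$;
\item $\im\bm W=\pm\pi\Phi\Phi^\flat$ on $\R$.
\end{enumerate}
Then, after replacing $\Phi$ by $-\Phi$ if necessary,
$$
|\Phi(u)-\bm a(u)|\leq C\eps\br u^6\ee^{-\xi(u)},\qquad u\in[-\ell,\ell].
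$$
\end{prop}

\begin{proof}
Let $\bm y$ be the solution from Lemma~\ref{lem:decay} and put $\omega:=\ee^{2\pi\ii/3}$. The
substitution $\bm z(u)\mapsto\diag(1,\omega)\bm z(\omega u)$ turns the system into another one of
the form \eqref{eq:model}. Applying the lemma to it, we obtain a second solution $\bm z$ of the
original system, which decays along the ray $\arg u=2\pi/3$. With $\eta:=\ee^{-\ell^3/2}$, and
since $\xi(R)=\frac23\ell^3$, the two solutions satisfy
$$
n^2\big(|\bm y(R)|+|\bm z(\omega R)|\big)=\Boh(\eta),\qquad
\bm Y:=\big(\bm y(0),\bm z(0)\big)
=\begin{pmatrix}\alpha&\alpha\\\beta&\bar\omega\beta\end{pmatrix}+\Boh(\eps).
$$

By \eqref{eq:conserved} we may evaluate $\bm y^\flat\bm W\bm y$ at $R$ and
$\bm z^\flat\bm W\bm z$ at $\omega R$. By (ii), both are $\Boh(\eta)$. Up to the factors
$\pm1/\det\bm Y$, these two numbers are the off-diagonal entries of $\bm Y^{-1}\bm W(0)\bm Y$.
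By (i), its diagonal is then $\pm\frac12(1,-1)+\Boh(\eta)$. Thus
$\bm W(0)=\pm\frac12\bm Y\sig\bm Y^{-1}+\Boh(\eta)$, and in particular
$$
W_{12}(0)=\pm\frac{\alpha^2}{\alpha\beta(\bar\omega-1)}+\Boh(\eps).
$$
Now $\im\,(\bar\omega-1)^{-1}=1/(2\sqrt3)=-\pi\alpha\beta$, so
$|\im W_{12}(0)|=\pi\alpha^2+\Boh(\eps)$. By (iii), this says that
$\Phi_1(0)^2=\alpha^2+\Boh(\eps)$. After a possible change of sign of $\Phi$,
$$
\kappa:=\Phi_1(0)/y_1(0)=1+\Boh(\eps).
$$

It remains to bound the solution $\bm r:=\Phi-\kappa\bm y$, for which $r_1(0)=0$. By (ii) and
(iii) we have $|\Phi(R)|\leq Cn$, so \eqref{eq:conserved} gives
$$
-y_1(0)r_2(0)=\bm y^\flat\bm r=\bm y^\flat(R)\Phi(R)=\Boh(\eta).
$$
Hence $\bm r(0)=\Boh(\eta)$. On $[-\ell,\ell]$ we have $|\bm A|\leq C\ell$, and Gr\"onwall's
inequality yields $|\bm r|\leq C\eta\ee^{C\ell^2}\leq\eps\ee^{-\xi(\ell)}$. The claim follows from
$\Phi=\kappa\bm y+\bm r$ and Lemma~\ref{lem:decay}.
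\end{proof}

\section{The equilibrium measure and two global estimates}\label{sec:global}

The equilibrium measure $\mu_V$ minimizes
$\iint\log|x-y|^{-1}\dd\mu(x)\dd\mu(y)+\int V\dd\mu$ among probability measures on $\R$. It is
one-cut regular if three conditions hold: its support is one interval, here $[-a,0]$; its
density is positive inside and vanishes like a square root at both ends; and the
Euler--Lagrange inequality is strict outside the support. In this case \cite{Deift},
\cite[Section~8.1]{GS},
$$
\left(\frac{V'(z)}2-\int\frac{\dd\mu_V(y)}{z-y}\right)^2=\frac14z(z+a)h_V(z)^2
$$
for a polynomial $h_V$ that is positive on $[-a,0]$. We define
\begin{equation}\label{eq:cV}
\cV:=\big(a\,h_V(0)^2/4\big)^{1/3},\qquad \Delta(z,y):=\frac{V'(z)-V'(y)}{z-y}.
\end{equation}
Taking polynomial parts at infinity in the previous identity, we get
\begin{equation}\label{eq:curve}
\frac{V'(z)^2}4-\int\Delta(z,y)\,\dd\mu_V(y)=\frac14z(z+a)h_V(z)^2=\cV^3z+\Boh(z^2),\qquad z\to0 .
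\end{equation}

We quote the following two facts. Their proofs use large deviations and loop equations at a
fixed distance from the support, a method that goes back to Johansson \cite{J}.

\begin{theorem}[\cite{BG,KS}]\label{thm:global}
Suppose that $V$ satisfies Assumption~\ref{ass}--(i) and fix a small $\delta>0$. Let $\Omega$ be
the event that all eigenvalues lie in $I_\delta:=[-a-\delta,\delta]$. Then
\begin{enumerate}[(a)]
\item $\mathbb P(\Omega^c)=\Boh(\ee^{-cn})$;
\item $\E\big(\frac1n\sum_jp(\lambda_j)\bigm|\Omega\big)=\int p\,\dd\mu_V+\Boh(n^{-2})$ for every
fixed polynomial $p$.
\end{enumerate}
\end{theorem}

Part (a) is in \cite[Proposition~2.1]{BG}. Part (b) is the Hermitian case of
\cite[Proposition~1.1]{BG} or \cite[Theorem~1]{KS}, in which the term of order $1/n$ vanishes. We
use them in the following form.

\begin{corollary}
For every fixed $\delta>0$ and integer $k\geq0$,
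\begin{align}
\int_{\R\setminus I_\delta}|x|^kK_n(x,x)\,\dd x&=\Boh(\ee^{-cn}),\label{eq:outside}\\
\frac1n\int x^kK_n(x,x)\,\dd x&=\int x^k\,\dd\mu_V+\Boh(n^{-2}).\label{eq:moments}
\end{align}
\end{corollary}

\begin{proof}
We may take $\delta$ small. Integration by parts in \eqref{eq:density} gives
$$
n\,\E\sum_j\lambda_j^{2k+1}V'(\lambda_j)
=\E\sum_{i,j}\frac{\lambda_i^{2k+1}-\lambda_j^{2k+1}}{\lambda_i-\lambda_j}
\leq(2k+1)\,n\,\E\sum_j\lambda_j^{2k},
$$
where the diagonal terms are read as derivatives. Since $x^{2k+1}V'(x)\geq(2k+2)x^{2k}-C$, we get
$\E\sum_j\lambda_j^{2k}=\Boh(n)$. So $X:=\frac1n\sum_j|\lambda_j|^k$ has $\E X^2=\Boh(1)$. By (a)
and Cauchy--Schwarz, $\E(X\chi_{\Omega^c})=\Boh(\ee^{-cn})$. This gives \eqref{eq:outside}, and
together with (b) it gives \eqref{eq:moments}.
\end{proof}

\section{The orthogonal polynomials and their differential system}\label{sec:ops}

Write the three-term recurrence as $x\psi_{n-1}=b_0\psi_n+b_1\psi_{n-1}+b_2\psi_{n-2}$, and set
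$$
\Psi:=(b_0\psi_n,\ \psi_{n-1})^{\mathrm T},\qquad \bm N:=\Psi\Psi^\flat .
$$
The matrix $\bm N$ is real and traceless on $\R$. The Christoffel--Darboux formula reads
\begin{equation}\label{eq:CD}
K_n(x,y)=\frac{\Psi^\flat(y)\Psi(x)}{x-y}.
\end{equation}
With $\mathcal Cf(z):=\int f(y)(z-y)^{-1}\dd y$ for $\im z>0$, we introduce the traceless matrices
$$
\bm D(z):=-\frac{V'(z)}2\sig-\int\Delta(z,y)\bm N(y)\,\dd y,\qquad
\bm M(z):=\frac12\sig+\mathcal C\bm N(z).
$$
The first is a real polynomial of degree less than $\deg V$.

\begin{prop}\label{prop:exact}
For every $n$ we have $\Psi'=n\bm D\Psi$, $\ \bm M'=n[\bm D,\bm M]$, $\ \det\bm M=-1/4$, and
\begin{equation}\label{eq:detD}
-\det\bm D(z)=\frac{V'(z)^2}4-\frac1n\int\Delta(z,y)K_n(y,y)\,\dd y .
\end{equation}
\end{prop}

\begin{proof}
For $j\in\{n-1,n\}$ and $k<n$, integration by parts and orthogonality give
$\int p_j'p_k\ee^{-nV}=n\int V'p_jp_k\ee^{-nV}$. Expanding $p_j'$ in $p_0,\dots,p_{n-1}$, we obtain
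$$
\Psi'(x)+\frac n2V'(x)\Psi(x)=n\int K_n(x,y)V'(y)\Psi(y)\,\dd y .
$$
Split $V'(y)=V'(x)-(x-y)\Delta(x,y)$. We have $\int K_n(x,y)\Psi(y)\dd y=\diag(0,1)\Psi(x)$, and
$(x-y)K_n(x,y)\Psi(y)=\bm N(y)\Psi(x)$ by \eqref{eq:CD}. This proves $\Psi'=n\bm D\Psi$. As
consequences,
$$
\bm N'=n[\bm D,\bm N],\qquad \rho(x):=\tfrac1nK_n(x,x)=\tr\big(\bm D(x)\bm N(x)\big).
$$

Write $\equiv$ for equality up to a polynomial, so that $\mathcal C(Pf)\equiv P\,\mathcal Cf$ for any
polynomial $P$. If $f\equiv g$ and both tend to $0$ as $z\to\ii\infty$, then $f=g$. We apply this
remark three times, with the help of
$$
\bm F:=\bm D+V'\bm M=\mathcal C(V'\bm N).
$$
As $z\to\ii\infty$ we have $\bm F\to0$, $\bm M\to\frac12\sig$ and $\bm M'\to0$.

First, $\bm M'=\mathcal C(\bm N')\equiv n[\bm D,\bm M]=n[\bm F,\bm M]$, and so
$\bm M'=n[\bm D,\bm M]$. By \eqref{eq:conserved}, $\det\bm M$ equals its limit $-1/4$. Hence
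$\bm M^2=\frac14\bm I$.

Second, $\mathcal C\rho\equiv\tr(\bm D\bm M)=\tr(\bm F\bm M)-\frac12V'$, and so
$\mathcal C\rho=\tr(\bm F\bm M)$.

Third,
$$
-\det\bm D=\tfrac12\tr\big((\bm F-V'\bm M)^2\big)
=\tfrac14V'^2-V'\mathcal C\rho+\tfrac12\tr(\bm F^2),
$$
and $V'\mathcal C\rho=\int\Delta(\cdot,y)\rho(y)\dd y+\mathcal C(V'\rho)$. The two sides of
\eqref{eq:detD} thus differ by $\frac12\tr(\bm F^2)-\mathcal C(V'\rho)$. This difference is a
polynomial that tends to $0$, so it vanishes.
\end{proof}

Because $\bm M$ solves a linear equation with polynomial coefficients, it extends from the upper
half plane to an entire function. We keep the name $\bm M$ for this extension. By Plemelj's
formula,
\begin{equation}\label{eq:plemelj}
\im\bm M=-\pi\Psi\Psi^\flat\quad\text{on }\R .
\end{equation}

\begin{lemma}\label{lem:bounds}
The coefficients of $\bm D$ are $\Boh(1)$, and
\begin{align}
|\Psi(x)|^2&\leq C\br x^2K_n(x,x),&&x\in\R,\label{eq:PsiK}\\
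|\bm M(z)|&\leq Cn,&&|z|\leq1,\ \im z\geq0.\label{eq:Mbound}
\end{align}
\end{lemma}

\begin{proof}
For $k<n$ the function $\psi_k^2$ has integral one and is at most $K_n(x,x)$. By
\eqref{eq:outside}, each of its moments is $\Boh(1)$. In particular
$b_0^2+b_1^2+b_2^2=\int x^2\psi_{n-1}^2=\Boh(1)$, and the recurrence gives
$|\Psi|^2\leq C\br x^2(\psi_{n-1}^2+\psi_{n-2}^2)$. This proves \eqref{eq:PsiK}. It also shows that
each moment of $|\bm N|=|\Psi|^2$ is $\Boh(1)$. Hence the coefficients of $\bm D$ are bounded, and
$|\bm M(z+\ii/n)|\leq Cn$ for $\im z\geq0$. Gr\"onwall's inequality for $\bm M'=n[\bm D,\bm M]$,
along the segment from $z+\ii/n$ to $z$, gives \eqref{eq:Mbound}.
\end{proof}

\section{Reduction to the model system}\label{sec:reduction}

Write $\bm D(z)=\bm D_0+\bm D_1z+\Boh(z^2)$. By \eqref{eq:moments}, the polynomials
\eqref{eq:detD} and \eqref{eq:curve} have the same coefficients up to $\Boh(n^{-2})$. Since
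$-\det\bm D=\frac12\tr(\bm D^2)$, the two lowest coefficients give
\begin{equation}\label{eq:invariants}
\det\bm D_0=\Boh(n^{-2}),\qquad \tr(\bm D_0\bm D_1)=\cV^3+\Boh(n^{-2}).
\end{equation}

\begin{lemma}\label{lem:normal}
There is a real matrix $\bm T$, depending only on $V$ and $n$, with $\det\bm T=\pm1$,
$|\bm T|\leq C$ and
$$
\bm T^{-1}\bm D(z)\bm T=\begin{pmatrix}0&1+\Boh(z)\\\cV^3z&0\end{pmatrix}
+\Boh(|z|^2+n^{-2}),\qquad|z|\leq1 .
$$
\end{lemma}

\begin{proof}
As $\bm D_1$ is bounded, \eqref{eq:invariants} gives $|\bm D_0|\geq c$. The matrix $\bm D_0$ is
traceless and $\det\bm D_0\to0$, so one of its off-diagonal entries is bounded away from zero.
Therefore some bounded multiple $\bm e$ of a coordinate vector satisfies
$\det(\bm D_0\bm e,\bm e)=\pm1$. Because $\bm D_0^2=-(\det\bm D_0)\bm I$, in the basis
$(\bm D_0\bm e,\bm e)$ the matrices $\bm D_0$ and $\bm D_1$ become
$$
\begin{pmatrix}0&1\\\Boh(n^{-2})&0\end{pmatrix}\qquad\text{and}\qquad
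\begin{pmatrix}p&q\\r&-p\end{pmatrix},
$$
with $p,q,r$ bounded. By \eqref{eq:invariants}, $r=\cV^3+\Boh(n^{-2})$. Now conjugate by
$\left(\begin{smallmatrix}1&p/r\\0&1\end{smallmatrix}\right)$. This changes the first matrix by
$\Boh(n^{-2})$. It removes the diagonal of the second and preserves $r$.
\end{proof}

We now pass to the local variable. With $\gamma:=n^{1/3}/\cV$ and
$\bm S:=\bm T\diag(\gamma^{1/2},\gamma^{-1/2})$, set
$$
\Phi(u):=\bm S^{-1}\Psi(x_u),\qquad \bm W(u):=\bm S^{-1}\bm M(x_u)\bm S,\qquad
\bm A(u):=\gamma\,\bm S^{-1}\bm D(x_u)\bm S .
$$
Then $\Phi'=\bm A\Phi$ and $\bm W'=[\bm A,\bm W]$. By Lemma~\ref{lem:normal}, for $|x_u|\leq1$,
\begin{equation}\label{eq:A}
A_{12}=1+\Boh(\eps\br u),\qquad A_{21}=u+\Boh(\eps\br u^2),\qquad
A_{11}=-A_{22}=\Boh(\eps^{3/2}\br u^2).
\end{equation}
So $\bm A$ has the form \eqref{eq:model}. The hypotheses of Proposition~\ref{prop:model} hold:
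(i) by Proposition~\ref{prop:exact}; (ii) by \eqref{eq:Mbound}, as
$|\bm S|\,|\bm S^{-1}|\leq Cn^{1/3}$; and (iii) by \eqref{eq:plemelj} and \eqref{eq:flat}. Replacing
$\bm T$ by $-\bm T$ if necessary, we conclude that for any fixed $\theta>0$,
\begin{equation}\label{eq:Phi}
|\Phi(u)-\bm a(u)|+|\Phi'(u)-\bm a'(u)|\leq C\eps\,\ee^{-\theta u},\qquad u\in[-\ell,\ell].
\end{equation}
Here we used $\Phi'-\bm a'=\bm A(\Phi-\bm a)+\bm E\bm a$, and the fact that
$\br u^k\ee^{-\xi(u)}\leq C\ee^{-\theta u}$ on $\R$ for each fixed $k$. The latter also gives
$|\bm a|+|\bm a'|\leq C\ee^{-\theta u}$.

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:kernel}}\hfill

By \eqref{eq:CD} and \eqref{eq:flat},
$$
\Kh(u,v)=(\det\bm T)\,\frac{\Phi^\flat(v)\Phi(u)}{u-v},\qquad\text{while}\qquad
\KAi(u,v)=\frac{\bm a^\flat(v)\bm a(u)}{u-v}.
$$
For $|u-v|\geq1$ we insert \eqref{eq:Phi} directly. For $|u-v|<1$ we first write the quotient as
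$\Phi^\flat(v)\int_0^1\Phi'(v+r(u-v))\dd r$, and likewise for $\bm a$. In both cases we obtain
\eqref{eq:kernel} with $(\det\bm T)\Kh$ in place of $\Kh$. Since $\Kh(0,0)\geq0$ and
$\KAi(0,0)>0$, we must have $\det\bm T=1$. This proves \eqref{eq:kernel}.

For \eqref{eq:tail}, use \eqref{eq:A} to fix $\delta>0$ so small that
$$
A_{12}\geq\tfrac12,\qquad A_{21}\geq\tfrac12u,\qquad |A_{11}|\leq\tfrac12\sqrt u
\qquad\text{whenever }u\geq1\text{ and }x_u\leq\delta .
$$
In this range $w:=\Phi_1\Phi_2$ satisfies
$w'=A_{12}\Phi_2^2+A_{21}\Phi_1^2\geq2|A_{11}w|$, and therefore
$$
\Kh(u,u)=\Phi^\flat\bm A\Phi=A_{12}\Phi_2^2-A_{21}\Phi_1^2+2A_{11}w\leq2w'.
$$
By \eqref{eq:outside} there is $u_*$ with $x_{u_*}\in[\delta/2,\delta]$ and
$K_n(x_{u_*},x_{u_*})=\Boh(\ee^{-cn})$. Then \eqref{eq:PsiK} gives $w(u_*)=\Boh(n^{1/3}\ee^{-cn})$.
Also $w(\ell)=\Boh(\ee^{-2\ell})$, by \eqref{eq:Phi} with $\theta=1$. Using \eqref{eq:outside} once
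more,
$$
\int_\ell^\infty\Kh(u,u)\,\dd u\leq2|w(\ell)|+2|w(u_*)|+\int_{\delta/2}^\infty K_n(x,x)\,\dd x
=\Boh(\ee^{-\ell}).
$$
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\hfill

Put $\tau:=\tad/\cV\geq\tau_0:=\tad_0/\cV$ and
$$
f_n(u):=\frac1{1+\ee^{\sad+n^{2/3}Q(x_u)}},\qquad f(u):=\frac1{1+\ee^{\sad-\tau u}} .
$$
With $u_j:=\cV n^{2/3}\lambda_j$, the two quantities to be compared are
$$
\LQ=\E\prod_j\big(1-f_n(u_j)\big),\qquad
\LAi=\LAi(-\sad/\tau,\tau^3)=\E\prod_j\big(1-f(\mathfrak a_j)\big).
$$

We first discard the points outside $[-\ell,\ell]$. All factors lie in $[0,1]$, so this changes
$\LQ$ by at most $\int_{|u|>\ell}f_n(u)\Kh(u,u)\,\dd u$. The part $u>\ell$ is controlled by
\eqref{eq:tail}, and the part $x_u<-a-1$ by \eqref{eq:outside}. On the remaining part
$f_n\leq\ee^{\sad_0-c\ell}$ by \eqref{eq:Q}, and $\Kh(u,u)$ has total mass $n$. The change is thus
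$\Boh(n\ee^{-c\ell})=\Boh(\eps)$. The same holds for $\LAi$, because
$\KAi(u,u)\leq C\br u^3\ee^{-2\xi(u)}$, and $f(u)\leq\ee^{\sad_0+\tau_0u}$ for $u<0$.

The two truncated expectations are given by the Fredholm series
\begin{equation}\label{eq:series}
1+\sum_{k\geq1}\frac{(-1)^k}{k!}\int_{[-\ell,\ell]^k}
\det\big(H(v_i,v_j)\big)_{i,j=1}^k\,\dd v_1\cdots\dd v_k,
\end{equation}
with $H$ equal to $H_n:=\sqrt{f_n}\,\Kh\sqrt{f_n}$ and to $H_\infty:=\sqrt f\,\KAi\sqrt f$,
respectively. On $[-\ell,\ell]$, \eqref{eq:Q} gives $n^{2/3}Q(x_u)=-\tau u+\Boh(\eps u^2)$, and
$\eps\ell^2\to0$. The function $g(y):=(1+\ee^y)^{-1/2}$ satisfies
$|g'|\leq g\leq\min(1,\ee^{-y/2})$. Hence, uniformly for $\sad\geq-\sad_0$,
$$
\sqrt{f_n}+\sqrt f\leq C\min(1,\ee^{\tau_0u/2}),\qquad
\big|\sqrt{f_n}-\sqrt f\big|\leq C\eps u^2\min(1,\ee^{\tau_0u/2}).
$$
Take $\theta=\tau_0/4$ in \eqref{eq:kernel}, and note that
$|\KAi(u,v)|\leq C\ee^{-\theta(u+v)}$. With $m(u):=\br u^2\ee^{-\theta|u|}\in L^2(\R)$, we get
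$$
|H_n(u,v)|+|H_\infty(u,v)|\leq Cm(u)m(v),\qquad
|H_n(u,v)-H_\infty(u,v)|\leq C\eps\,m(u)m(v).
$$
We now change one row at a time and apply Hadamard's inequality, as in
\cite[Lemma~3.4.5]{AGZ}. The two $k\times k$ determinants in \eqref{eq:series} differ by at most
$\eps\,k^{1+k/2}C^k\prod_im(v_i)^2$. Summing over $k$,
$$
|\LQ-\LAi|\leq C\eps+\eps\sum_{k\geq1}\frac{k^{1+k/2}}{k!}\big(C\|m\|_{L^2}^2\big)^k=\Boh(\eps).
$$

Finally, Jensen's inequality gives
$$
\log\LAi\geq-\int_\R\log\big(1+\ee^{\sad_0+\tau u}\big)\KAi(u,u)\,\dd u\geq-C,
$$
uniformly for $\sad\geq-\sad_0$ and $\tad_0\leq\tad\leq1/\tad_0$. Therefore
$\LQ/\LAi=1+\Boh(n^{-2/3})$, and the theorem follows by taking logarithms. \qed

\end{document}
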